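\documentclass[a4paper]{scrartcl}
\KOMAoptions{parskip=half, abstract=on}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathtools, enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\newcommand*{\M}{\mathcal M}
\newcommand*{\A}{\mathcal A}
\newcommand*{\B}{\mathcal B}
\newcommand*{\C}{\mathcal C}
\newcommand*{\Hi}{\mathfrak H}
\newcommand*{\Ki}{\mathfrak K}
\newcommand*{\one}{\mathbf 1}
\newcommand*{\cb}{\mathrm{cb}}
\newcommand*{\tmix}{\tau_{\mathrm{mix}}}
\newcommand*{\tsep}{\tau_{\mathrm{sep}}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Tr}{Tr}
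\DeclareMathOperator{\Id}{Id}

\title{Completeness of the Coupling Method\\for Quantum Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that diagonal couplings determine the mixing time of a quantum Markov chain up to universal constants. Let $T$ be a Markov operator on $\B(\Hi)$ that preserves a faithful normal state and commutes with its modular group, and let $\tau$ be the time that $T$ and its dual need to mix in completely bounded norm. Then every power $T^n$ with $n\ge 96\tau$ has an asymptotically complete tensor dilation whose diagonal coupling misses the diagonal with probability at most $1/2$. Conversely, such a coupling for $T^n$ and its dual forces $\tau\le 6n$. The constants depend neither on the state nor on the dimension, which may be infinite. In particular, all obstructions to the existence of a dilation disappear on the scale of the mixing time. The proof uses a triangular substitute for Doeblin's minorization, whose usual form can fail by an unbounded factor.
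\end{abstract}

\section{Introduction}

For classical Markov chains the coupling method is complete. A chain converges uniformly to equilibrium if and only if a power of its kernel satisfies Doeblin's minorization, and this happens if and only if all initial states can be coupled successfully (see \cite{MT,FT}). For reversible chains the equivalence is quantitative: mixing time, separation time and coupling time agree up to universal constants \cite{Al,AD}. Thus whenever such a chain mixes quickly, some coupling proves it.

B.\,K\"ummerer and K.\,Schwieger \cite{KS} carried the method over to quantum Markov chains. They associate a \emph{diagonal coupling} with every tensor dilation of a Markov operator, and they show that it succeeds exactly when the dilation is asymptotically complete in the sense of \cite{KM,GKL}. Two problems limit this approach. First, it needs a dilation, and U.\,Haagerup and M.\,Musat \cite{HM} found Markov operators that have none. Second, nothing ties the resulting estimate to the true speed of mixing. In the non-commutative example of \cite{KS} the two are far apart.

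The general converse results known to us depend on the dimension. J.\,Watrous \cite{Wa} found a ball of mixed unitary channels around the completely depolarizing channel, and in \cite[Sec.~4.4]{HRF} this is used to show that primitive doubly stochastic channels eventually become mixed unitary. The radius of the ball shrinks with the dimension, and the diagonal couplings of the resulting dilations never succeed. The quantum Doeblin coefficient of \cite{GHNW} is bounded in terms of the distance from equilibrium in \cite[Sec.~7.1]{HGNW}, again with the loss of a dimension factor. Such losses cost a factor $\log\dim\Hi$ in time, which for a spin system is proportional to the number of spins, and they leave nothing in infinite dimensions. The recent quantum Dobrushin conditions \cite{BLMT,RF} are sufficient criteria for rapid mixing.

This paper solves both problems at the scale of the mixing time. We prove that a product of three Markov operators close to equilibrium has an exact tensor dilation with a successful diagonal coupling, where ``close'' is measured by a universal constant. Hence coupling time and completely bounded mixing time are comparable (Theorem~\ref{thm:main}). The only structural assumption is that the operators commute with the modular group, and this is necessary for a dilation to exist. In the language of quantum thermodynamics, an enhanced thermal operation \cite{CSHO} becomes a thermal operation, with an infinite bath, once it has been iterated beyond its mixing time.

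The classical proof splits off a multiple of the equilibrium map. This fails already for a qubit at low temperature, because coherence ties rare transitions to frequent ones. We show that it can only do so in one direction. We then build the dilation recursively along the energy scale and restore unitarity at each level by a new free Haar unitary. Several tools are borrowed. Multiplying square roots of transition kernels is the idea behind the separation bound of \cite{AD}; here the square roots come from the continuity theorem of \cite{KSW}. We also use the Wiener--Hopf factorization of elements near the identity \cite{CG}, generalized circular elements \cite{Sh} in the manner of \cite{PS}, and Harris' representation of a contraction as a mean of M\"obius transforms \cite{Ha}.

Section~\ref{sec:times} introduces the coupling time and states the main results. In Section~\ref{sec:kernels} we study a Banach algebra of maps acting on Kraus operators. It is used in Section~\ref{sec:doeblin} to prove the triangular minorization, from which Section~\ref{sec:dilation} constructs the dilation. Section~\ref{sec:appl} treats doubly stochastic chains, the thermal qubit, and the asymptotic rate of convergence.

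\section*{Notations and Preliminaries}

We put $\M=\B(\Hi)$ for a separable Hilbert space $\Hi$ and fix a faithful normal state $\varphi=\Tr(\rho\,\cdot\,)$. Let $(e_i)$ be an orthonormal basis with $\rho e_i=p_ie_i$, and let $e_{ij}$ be the corresponding matrix units. The equilibrium map is $E(x):=\varphi(x)\one$. We write $\norm\cdot_2$ for the Hilbert--Schmidt norm and $\norm\cdot_\cb$ for the completely bounded norm, which is the diamond norm of the predual. For maps on $\M$ the relation $S\le T$ means that $T-S$ is completely positive.

Let $\omega$ be a faithful normal state on a von Neumann algebra. An element $a$ has \emph{weight} $\lambda>0$ if $\sigma^\omega_t(a)=\lambda^{it}a$ for all $t$. In this case $a$ is called \emph{homogeneous}, and $\omega(ab)=\lambda\,\omega(ba)$ for all $b$. The elements of weight $1$ form the centralizer, a finite von Neumann algebra. The matrix unit $e_{ij}$ has weight $p_i/p_j$.

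A normal completely positive map $S$ on $\M$ that commutes with $\sigma^\varphi$ has a Kraus decomposition $S(x)=\sum_\alpha k_\alpha^*xk_\alpha$ with homogeneous $k_\alpha$. To see this, split arbitrary Kraus operators into their homogeneous parts and compare matrix entries. If $\lambda_\alpha$ are the weights, then $\varphi(k_\alpha^*xk_\alpha)=\lambda_\alpha^{-1}\varphi(k_\alpha k_\alpha^*x)$, so that
\begin{equation}\label{eq:row}
\varphi\circ S\le c\,\varphi\quad\Longrightarrow\quad \sum\nolimits_\alpha\lambda_\alpha^{-1}k_\alpha k_\alpha^*\le c\one .
\end{equation}
We call such a map $T$ a \emph{$\varphi$-Markov operator} if it is unital and $\varphi\circ T=\varphi$. Its \emph{dual} $T^\sharp(x):=\sum_\alpha\lambda_\alpha^{-1}k_\alpha xk_\alpha^*$ is again $\varphi$-Markov and is characterized by $\varphi(T^\sharp(x)y)=\varphi(xT(y))$. If $T=T^\sharp$, then $T$ is \emph{reversible}.

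A family $(k_\alpha)$ in $\M$ is \emph{dominated} by a normal completely positive map $S$ if $\sum_\alpha k_\alpha^*(\,\cdot\,)k_\alpha\le S$. We need three rules.
\begin{enumerate}[label=(D\arabic*)]
\item If $(k_\alpha)$ is dominated by $S$ and the matrix $(c_{\beta\alpha})$ has norm at most $c$ on $\ell^2$, then $(\sum_\alpha c_{\beta\alpha}k_\alpha)_\beta$ is dominated by $c^2S$.
\item If $(k_\alpha)$ is dominated by $S$ and $(l_\beta)$ by $S'$, then $(l_\beta k_\alpha)$ is dominated by $SS'$.
\item If $T$ is $\varphi$-Markov and $(k_\alpha)$ is homogeneous with weights $\lambda_\alpha$ and dominated by $T^\sharp$, then $(\lambda_\alpha^{-1/2}k_\alpha^*)$ is dominated by $T$.
\end{enumerate}
The first holds because, by Choi's criterion, domination is an upper bound on $\sum_\alpha\abs{\Tr(v^*k_\alpha)}^2$ for all finite matrices $v$. The second is clear. For the third, extend the family to a homogeneous Kraus decomposition of $T^\sharp$ and dualize.

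\section{Coupling Time \& Mixing Time}
\label{sec:times}

In this section we recall the diagonal coupling in a form that allows arbitrary environments, and we state our results.

\begin{defn}
A \emph{tensor dilation} of a map $T$ on $\M$ consists of a von Neumann algebra $\C$, a faithful normal state $\psi$ on $\C$, and a unitary $u\in\M\otimes\C$ in the centralizer of $\varphi\otimes\psi$ such that
\[
T(x)=(\Id\otimes\psi)\bigl(u^*(x\otimes\one)u\bigr)\qquad(x\in\M).
\]
\end{defn}

In this case $T$ is $\varphi$-Markov, and $u^*$ is a tensor dilation of $T^\sharp$. Let $\Omega=\xi_\varphi\otimes\xi_\psi$ be the GNS-vector in $L^2(\M)\otimes L^2(\C)$ and $J$ the modular conjugation. Define an isometry by
\[
V_u\,x\xi_\varphi:=u(x\otimes\one)u^*\Omega=u\,JuJ\,(x\xi_\varphi\otimes\xi_\psi),
\]
and put $\hat T_u(z):=V_u^*(z\otimes\one)V_u$ for $z\in\M\otimes\M'=\B(L^2(\M))$. The second expression for $V_u$ shows that $\hat T_u$ agrees on elementary tensors with the diagonal coupling that \cite[Sec.~5]{KS} associates with $\Gamma(x):=u^*(x\otimes\one)u$. It is normal even if $\C$ is not atomic, and it restricts to $T$ on $\M$. The first expression shows that $\hat T_{u^*}$ is the extended dual transition operator of $\Gamma$.

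Let $p_\Delta$ be the projection onto $\mathbb C\xi_\varphi$, the support of the diagonal state $\varphi_\Delta$. The \emph{defect} of $u$ is the largest probability of missing it after one step,
\[
q(u):=\norm{\hat T_u(p_\Delta^\perp)}=\norm{(p_\Delta^\perp\otimes\one)V_u}^2 .
\]

\begin{expl}\label{ex:flip}
The flip $w=\sum_{i,j}e_{ij}\otimes e_{ji}$, with $(\C,\psi)=(\M,\varphi)$, is a dilation of $E$ with defect $0$. If $\C$ is commutative, then $u$ commutes with $\rho\otimes\one$ and $\hat T_u$ fixes $p_\Delta^\perp$. The defect is then $1$ (for $\dim\Hi>1$), however fast $T$ mixes.
\end{expl}

The coupling inequality of \cite[Sec.~4]{KS} holds in completely bounded form, with the same proof.

\begin{prop}\label{prop:ineq}
If $u$ is a tensor dilation of $T$, then $\norm{T^n-E}_\cb\le4\,q(u)^{n/2}$ for all $n$. If $q(u^*)<1$, then $\Gamma$ is asymptotically complete.
\end{prop}
\begin{proof}
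Since $V_u\xi_\varphi=\Omega$, we have $\hat T_u(p_\Delta^\perp)\le q(u)\,p_\Delta^\perp$, and hence $\norm{\hat T_u^n(p_\Delta^\perp)}\le q(u)^n$. Let $z$ be a matrix over $\B(L^2(\M))$ and $y:=z-\varphi_\Delta(z)\one$, where all maps act entrywise. Then $y=p_\Delta yp_\Delta^\perp+p_\Delta^\perp y$ and $\norm y\le2\norm z$. The Cauchy--Schwarz inequality gives $\norm{\hat T_u^n(y)}\le4q(u)^{n/2}\norm z$. Restricting to $\M$ proves the first claim. Applied to $u^*$, the estimate shows that $\hat T_{u^*}$ has only scalar fixed points. This is equivalent to asymptotic completeness by \cite[Thm.~4.3]{GKL}.
\end{proof}

\begin{defn}
Let $T$ be $\varphi$-Markov. Its \emph{mixing time} $\tmix$ is the least $n\ge1$ with $\norm{T^n-E}_\cb\le\frac12$ and $\norm{(T^\sharp)^n-E}_\cb\le\frac12$. Its \emph{coupling time} $\tau_\Delta$ is the least $n\ge1$ such that $T^n$ has a tensor dilation $u$ with $q(u)\le\frac12$ and $q(u^*)\le\frac12$. Both may be infinite.
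\end{defn}

For reversible $T$, the number $\tmix$ is the usual mixing time in diamond norm.

\begin{thm}[Completeness]\label{thm:main}
Every $\varphi$-Markov operator $T$ on $\B(\Hi)$ satisfies
\[
\tfrac16\,\tmix\le\tau_\Delta\le96\,\tmix .
\]
Moreover, every power $T^n$ with $n\ge96\,\tmix$ has an asymptotically complete tensor dilation $u$ with $q(u),q(u^*)\le\frac12$.
\end{thm}

We deduce this from a statement about three arbitrary operators, whose proof occupies the next three sections.

\begin{thm}\label{thm:three}
Let $0<\varepsilon\le10^{-8}$, and let $T_1,T_2,T_3$ be $\varphi$-Markov operators with
\begin{equation}\label{eq:hyp}
\norm{T_1-E}_\cb\le\varepsilon,\qquad\norm{T_2-E}_\cb\le\varepsilon,\qquad\norm{T_3^\sharp-E}_\cb\le\varepsilon .
\end{equation}
Then $T_1T_2T_3$ has a tensor dilation $u$ with $q(u),q(u^*)\le100\,\varepsilon^{1/4}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
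Proposition~\ref{prop:ineq} for $u$ and $u^*$ gives $\tmix\le6\tau_\Delta$. For the converse put $k:=32\,\tmix$. Since $TE=ET=E$, all powers of $T$ and $T^\sharp$ with exponent at least $k$ are within $\varepsilon=2^{-32}$ of $E$. For $n\ge3k$ apply Theorem~\ref{thm:three} to $T^n=T^kT^{n-2k}T^k$. The defects are at most $100/256$.
\end{proof}

\begin{rmk}
Passing to a power is unavoidable. The operator $x\mapsto\frac12(\Tr(x)\one-x^t)$ on $M_3$ is reversible and mixing, but it has no dilation \cite[Sec.~3]{HM}.
\end{rmk}

\section{Kernels and Their Triangular Factorization}
\label{sec:kernels}

The map $E$ has the Kraus operators $\sqrt{p_i}\,e_{ij}$. We will deform them by linear maps on $\M$, and this section provides the class of maps that we need.

Let $\Ki$ be a separable Hilbert space with an orthonormal basis $(f_k)$, and let $\Delta f_k=\mu_kf_k$ with $\mu_k>0$. A bounded operator $A=\sum_kf_k\otimes\alpha_k:\Hi\to\Ki\otimes\Hi$ is \emph{covariant} if $(\Delta^{it}\otimes\rho^{it})A=A\rho^{it}$, that is, if each $\alpha_k$ has weight $\mu_k^{-1}$.

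\begin{defn}
An \emph{elementary kernel} is a map on $\M$ of the form
\begin{equation}\label{eq:kernel}
K(c)=B^*(m\otimes c)A=\sum\nolimits_{k,l}m_{kl}\,\beta_k^*\,c\,\alpha_l ,
\end{equation}
where $A$ and $B=\sum_kf_k\otimes\beta_k$ are covariant and $m\in\B(\Ki)$ satisfies $m_{kl}=0$ for $\mu_k\neq\mu_l$. The \emph{size} of this representation is
\[
\norm A\,\norm B\,\max\{\norm m,\norm{m\Delta^{1/2}}_2\}.
\]
A \emph{kernel} is a sum of elementary kernels whose sizes are summable. We write $\abs K$ for the infimum of these sums of sizes.
\end{defn}

Kernels are normal maps with $\norm K_\cb\le\abs K$, and they form a Banach space. The composition of two elementary kernels is elementary, with data
\[
(\one\otimes A_2)A_1,\qquad(\one\otimes B_2)B_1,\qquad m_1\otimes m_2,\qquad\Delta_1\otimes\Delta_2 .
\]
Hence the kernels form a Banach algebra with unit $\Id$.

The operator $\beta_k^*e_{ij}\alpha_l$ in \eqref{eq:kernel} is supported on the rows $a$ with $p_a=\mu_kp_i$ and the columns $b$ with $p_b=\mu_kp_j$. In particular $K(e_{ij})$ has weight $p_i/p_j$. Let $\Pi K$ be the kernel obtained by keeping only the terms with $\mu_k<1$. It does not depend on the representation, because $(\Pi K)(e_{ij})=1_{(0,p_i)}(\rho)K(e_{ij})$. Both $\Pi$ and $1-\Pi$ are contractive projections. We call $K$ \emph{lowering} if $\Pi K=K$.

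For a von Neumann algebra $\C$ with a faithful normal state $\psi$ and $Z,Z'\in\M\otimes\C$ we define the map
\[
[Z,Z'](x):=(\Id\otimes\psi)\bigl(Z^*(x\otimes\one)Z'\bigr)\qquad(x\in\M).
\]
We call $Z$ and $Z'$ \emph{uncorrelated} if $[Z,Z']=0$. We call $Z$ \emph{white of variance $c>0$} if $[Z,Z]=cE$. The flip $w$ is white of variance $1$. We abbreviate $(K\otimes\Id)(Z)$ by $K(Z)$, and for kernels $K,K'$ we put
\[
F_{K,K'}(x):=\sum\nolimits_{i,j}p_i\,K(e_{ij})^*\,x\,K'(e_{ij}),\qquad F_K:=F_{K,K}.
\]
Thus $F_{\Id}=E$, and $F_K$ is completely positive and commutes with $\sigma^\varphi$.

\begin{lemma}\label{lem:moments}
\begin{enumerate}
\item If $Z$ is white of variance $c$, then $[K(Z),K'(Z)]=c\,F_{K,K'}$. If $Z$ and $Z'$ are uncorrelated, then so are $K(Z)$ and $K'(Z')$.
\item If $N$ is lowering and $K=\Id+N$, then both maps $F=F_{\Id,K}$ and $F=F_K-F_N$ satisfy $F(\one)=\one$ and $\varphi\circ F=\varphi$.
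\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $Z_{ij}\in\C$ be the matrix entries of $Z$. The entries of $[Z,Z'](e_{ii'})$ are $\psi(Z_{ij}^*Z'_{i'j'})$. So $Z$ and $Z'$ are uncorrelated if and only if the vectors $Z_{ij}\xi_\psi$ and $Z'_{ij}\xi_\psi$ span orthogonal subspaces. Since $K\otimes\Id$ commutes with slice maps, it does not enlarge the closed span of these vectors. Likewise $Z$ is white if and only if $Z_{ij}\xi_\psi=\sqrt{cp_i}\,g_{ij}$ with orthonormal $g_{ij}$. Then
\[
K(Z)(\zeta\otimes\xi_\psi)=\sum\nolimits_{i,j}\sqrt{cp_i}\,K(e_{ij})\zeta\otimes g_{ij}\qquad(\zeta\in\Hi),
\]
which gives the formula. For $Z=w$ it also shows that the series $F_{K,K'}(x)$ converges.

2. The $i$-th row and the $j$-th column of $N(e_{ij})$ vanish. Therefore $e_{ji}N(e_{ij})=0$ and $\varphi(e_{ji}xN(e_{ij}))=0$. This means $F_{\Id,N}(\one)=0$ and $\varphi\circ F_{\Id,N}=0$. By taking adjoints the same holds for $F_{N,\Id}$.
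\end{proof}

The next proposition removes the part of a small kernel that is not lowering.

\begin{prop}\label{prop:WH}
Let $D$ be a kernel with $\abs D\le\delta<1$. Then there is a lowering kernel $N$ with
\[
\abs N\le\frac\delta{1-\delta}\qquad\text{and}\qquad(1-\delta)^2F_{\Id+N}\le F_{\Id+D}.
\]
\end{prop}
\begin{proof}
By the contraction principle the equation $G=-(1-\Pi)(D+DG)$ has a solution. It satisfies $\Pi G=0$ and $\abs G\le\delta/(1-\delta)$. We obtain
\[
(\Id+D)(\Id+G)=\Id+N,\qquad N:=\Pi(D+DG),\qquad\abs N\le\delta/(1-\delta).
\]

We claim that $G(\rho^{1/2}y)=\rho^{1/2}\tilde G(y)$ for an operator $\tilde G$ on the Hilbert--Schmidt class with $\norm{\tilde G}\le\abs G$. It suffices to treat an elementary kernel \eqref{eq:kernel} in which only $\mu_k\ge1$ occur. Since $\beta_k^*\rho^{1/2}=\mu_k^{-1/2}\rho^{1/2}\beta_k^*$, we can take $\tilde G(y)=\sum_{k,l}m_{kl}\mu_k^{-1/2}\beta_k^*y\alpha_l$. For Hilbert--Schmidt operators $y$ and $z$ the Cauchy--Schwarz inequality yields
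\begin{align*}
\abs{\Tr(z^*\tilde G(y))}
&\le\norm{m\Delta^{-1/2}}_2\,\norm y_2\Bigl(\sum\nolimits_{k,l}\norm{\alpha_lz^*\beta_k^*}_2^2\Bigr)^{1/2}\\
&\le\norm{m\Delta^{1/2}}_2\,\norm A\,\norm B\,\norm y_2\,\norm z_2 ,
\end{align*}
where $\mu_k\ge1$ is used in the last step. This proves the claim.

The Kraus operators of $F_{\Id+N}$ are now
\[
(\Id+N)(\rho^{1/2}e_{ij})=(\Id+D)\bigl(\rho^{1/2}(1+\tilde G)e_{ij}\bigr).
\]
They arise from those of $F_{\Id+D}$ through a matrix of norm $\norm{1+\tilde G}\le(1-\delta)^{-1}$. Rule (D1) finishes the proof.
\end{proof}

\section{A Triangular Doeblin Minorization}
\label{sec:doeblin}

We now show that three steps close to equilibrium dominate almost all of a triangular deformation of $E$.

\begin{thm}\label{thm:doeblin}
Let $T_1,T_2,T_3$ be $\varphi$-Markov operators satisfying \eqref{eq:hyp} with $\delta:=3\sqrt\varepsilon<1$. Then there is a lowering kernel $N$ with $\abs N\le\delta/(1-\delta)$ and
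\[
(1-\delta)^2F_{\Id+N}\le T_1T_2T_3 .
\]
\end{thm}

We use $\Ki:=\Hi\otimes\Hi$ with $\Delta:=\rho\otimes\rho^{-1}$ and the unit vector $\eta:=\sum_i\sqrt{p_i}\,e_i\otimes e_i$. The covariant isometry $A_0\zeta:=\eta\otimes\zeta$ is the minimal Stinespring dilation of $E$, where $\M$ acts on the first of the three factors. We write operators $A:\Hi\to\Ki\otimes\Hi$ as $A\zeta=\sum_{i,j}a_{ij}\zeta\otimes e_i\otimes e_j$. Covariance then means that $a_{ij}$ has weight $p_i/p_j$.

\begin{lemma}\label{lem:root}
Let $T$ be $\varphi$-Markov with $\norm{T-E}_\cb\le\varepsilon$. Then there is a covariant contraction $A:\Hi\to\Ki\otimes\Hi$ with $\norm{A-A_0}\le\sqrt\varepsilon$ whose components $(a_{ij})$ are dominated by $T$.
\end{lemma}
\begin{proof}
By \cite[Thm.~1]{KSW} there are a representation $\pi$ of $\M$ and isometries $V,V_0$ with $T=V^*\pi(\cdot)V$, $E=V_0^*\pi(\cdot)V_0$ and $\norm{V-V_0}^2\le\norm{T-E}_\cb$. The projection $P$ onto the closed span of $\pi(\M)V_0\Hi$ commutes with $\pi$. Its range can be identified with $\Ki\otimes\Hi$ so that $V_0=A_0$. Then $A:=PV$ satisfies $\norm{A-A_0}\le\sqrt\varepsilon$ and $A^*(\,\cdot\otimes\one\otimes\one)A\le T$.

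The last relation says that
\[
\Bigl\lVert\sum\nolimits_r(x_r\otimes\one\otimes\one)A\zeta_r\Bigr\rVert^2\le\sum\nolimits_{r,s}\langle T(x_s^*x_r)\zeta_r,\zeta_s\rangle
\]
for all finite families $x_r\in\M$, $\zeta_r\in\Hi$. So the operators $A$ with both properties form a convex, weakly compact set of contractions. Since $T$ commutes with $\sigma^\varphi$, this set is invariant under $A\mapsto(\Delta^{it}\otimes\rho^{it})A\rho^{-it}$. The Markov--Kakutani theorem provides a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doeblin}]
Let $A_1,A_2,A_3$ be given by Lemma~\ref{lem:root} for $T_1,T_2,T_3^\sharp$, with components $a^{(r)}_{ij}$. Define an operator on $\Ki$ by
\[
m:=\sum\nolimits_{j,l}\sqrt{p_l}\;a^{(2)}_{jl}\otimes e_{jl}.
\]
It is $A_2\otimes\one:\Hi^{\otimes2}\to\Hi^{\otimes4}$ followed by the contraction of the last two factors with $\eta$. The same construction applied to $A_0$ gives the projection $m_0$ onto $\mathbb C\eta$. Hence $\norm m\le1$ and $\norm{m-m_0}\le\sqrt\varepsilon$. Covariance of $A_2$ shows that $m$ commutes with $\Delta^{it}$. Moreover,
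\begin{align*}
\norm{(m-m_0)\Delta^{1/2}}_2^2
&=\sum\nolimits_{c,l}\frac{p_c}{p_l}\,\norm{(m-m_0)(e_c\otimes e_l)}^2\\
&=\sum\nolimits_cp_c\,\norm{(A_2-A_0)e_c}^2\le\varepsilon .
\end{align*}
In the same way $\norm{m\Delta^{1/2}}_2\le1$ and $\norm{m_0\Delta^{1/2}}_2=1$.

Consider the kernel $K(c):=A_3^*(m\otimes c)A_1$. Since $c=A_0^*(m_0\otimes c)A_0$, we have
\[
K(c)-c=(A_3-A_0)^*(m\otimes c)A_1+A_0^*\bigl((m-m_0)\otimes c\bigr)A_1+A_0^*(m_0\otimes c)(A_1-A_0).
\]
Each term has size at most $\sqrt\varepsilon$, so $\abs{K-\Id}\le\delta$.

By (D3) the family $b_{ij}:=(p_i/p_j)^{1/2}(a^{(3)}_{ji})^*$ is dominated by $T_3$. By (D2) the products $b_{ij}\,a^{(2)}_{j'l'}\,a^{(1)}_{ln}$ are dominated by $T_1T_2T_3$. The Kraus operators of $F_K$ are
\[
\sqrt{p_i}\,K(e_{in})=\sum\nolimits_{j,l}\sqrt{p_jp_l}\;b_{ij}\,a^{(2)}_{jl}\,a^{(1)}_{ln}.
\]
They arise from these products by contracting the index pairs $(j,j')$ and $(l',l)$ with the unit vector $\eta$. Thus (D1) gives $F_K\le T_1T_2T_3$. It remains to apply Proposition~\ref{prop:WH} to $D:=K-\Id$.
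\end{proof}

\section{The Construction of the Dilation}
\label{sec:dilation}

A triangular minorization is enough to produce a dilation close to the flip.

\begin{thm}\label{thm:dilation}
Let $S$ be $\varphi$-Markov and $0<t\le\frac1{50}$. Suppose that $N$ is a lowering kernel with $\abs N\le2t^2$ and $(1-t^2)^2F_{\Id+N}\le S$. Then $S$ has a tensor dilation $u$ with $q(u),q(u^*)\le56\,t$.
\end{thm}

Theorem~\ref{thm:three} follows from Theorems~\ref{thm:doeblin} and~\ref{thm:dilation} with $t:=\sqrt\delta=\sqrt3\,\varepsilon^{1/4}$, because $56\sqrt3<100$.

For the proof we fix
\[
K:=\Id+N,\quad\kappa:=(1-t^2)^2,\quad R:=S-\kappa F_K,\quad a:=1-7t,\quad s:=\kappa-a^2\in(0,1).
\]
The unitary will have the form $u=K(aw+Z)+Y$. Here $Y$ accounts for the remainder $R$, and $Z$ is white of variance $s$ and makes the sum unitary. We first construct $Y$ and the environment, and then obtain $Z$ as a fixed point.

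\paragraph{The remainder.}
The map $R$ is completely positive and commutes with $\sigma^\varphi$. Lemma~\ref{lem:moments} gives $R(\one)\le(1-\kappa)\one$ and $\varphi\circ R\le(1-\kappa)\varphi$. Choose homogeneous Kraus operators $k_\alpha\neq0$ of $R$, with weights $\lambda_\alpha$. On the full Fock space over an orthonormal family $(f_\alpha,g_\alpha)_\alpha$, with creation operators $\ell(\cdot)$, put
\[
c_\alpha:=\ell(f_\alpha)+\lambda_\alpha^{-1/2}\ell(g_\alpha)^* .
\]
By \cite{Sh} the vacuum state $\psi_1$ is faithful on the von Neumann algebra $\C_1$ generated by these elements, and $c_\alpha$ has weight $\lambda_\alpha^{-1}$. The element $Y:=\sum_\alpha k_\alpha\otimes c_\alpha$ of $\M\otimes\C_1$ has weight $1$ and satisfies $(\Id\otimes\psi_1)(Y)=0$ and $[Y,Y]=R$. By \eqref{eq:row},
\[
\norm Y\le\Bigl\lVert\sum k_\alpha^*k_\alpha\Bigr\rVert^{1/2}+\Bigl\lVert\sum\lambda_\alpha^{-1}k_\alpha k_\alpha^*\Bigr\rVert^{1/2}\le2\sqrt{1-\kappa}\le3t .
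\]
The same estimate for the partial sums shows that the series converges weakly.

Let $\B:=\M\otimes\M\otimes\C_1$ with the state $\varphi\otimes\varphi\otimes\psi_1$, and regard $\M$ as its first factor. Then $\B$ contains $Y$ and the flip $w$ of the first two factors. Both have weight $1$, and they are uncorrelated.

\paragraph{The environment.}
Let $G\subset(0,\infty)$ be the countable group generated by the ratios $p_i/p_j$. Let $(\A_0,\omega)$ be the free product of $\B$ with the algebra generated by free Haar unitaries $W_g$, $g\in G$. The state $\omega$ is faithful, and its modular group restricts to those of the free factors \cite{Ba,Dy}. Put
\[
W:=W_1,\qquad\A_<:=\B\vee\{W_g\mid g<1\}'',\qquad\A_\le:=\A_<\vee\{W\}'' ,
\]
and let $P_<$ be the $\omega$-preserving conditional expectation onto $\A_<$. Note that $W$ is free from $\A_<$.

The group $G$ acts on $\A_0$ by $\omega$-preserving automorphisms $\theta_g$ that fix $\B$ and send $W_h$ to $W_{gh}$. We have
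\begin{equation}\label{eq:past}
\theta_g(\A_\le)\subseteq\A_<\qquad\text{for }g<1 .
\end{equation}
Let $\A:=\A_0\rtimes G$, with unitaries $z_g$ implementing $\theta_g$. Extend $\omega$ by $\omega(xz_g):=0$ for $x\in\A_0$ and $g\ne1$. The $z_g$ have weight $1$ and commute with $\B$.

The algebra $\B$ is generated by homogeneous elements with weights in $G$. For $b\in\B$ of weight $\lambda\in G$ put $\iota(b):=bz_\lambda$. This defines a state-preserving $^*$-homomorphism on the span of these elements, so it extends to a normal embedding $\iota:\B\to\A$. It preserves weights and fixes every element of weight $1$, in particular $w$ and $Y$.

We take $\iota(\M)$ as the system. It is a type~I factor invariant under $\sigma^\omega$. Hence
\[
(\A,\omega)\cong(\M\otimes\C,\varphi\otimes\psi),\q\text{with }\iota(x)=x\otimes\one ,
\]
where $\C$ is the relative commutant of $\iota(\M)$ and $\psi:=\omega|_\C$. From now on $[\,\cdot,\cdot\,]$ and the action of kernels on $\A$ refer to this decomposition. Since $\iota$ preserves the state, $w$ is still white of variance $1$, it is uncorrelated with $Y$, and $[Y,Y]=R$.

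\paragraph{Innovations.}
We call $Z\in\A_\le$ an \emph{innovation} if it has weight $1$, $\norm Z\le2$, $P_<(Z)=0$, and
\begin{equation}\label{eq:innov}
\omega(yZ^*xZ)=s\,\varphi(x)\varphi(y)\qquad\text{for all $x,y\in\M$ of weight $1$.}
\end{equation}
The innovations form a norm closed set, which contains $\sqrt s\,W$ by freeness. For an innovation $Z$ we put
\[
X(Z):=aK(w)+Y+N(Z),\qquad\text{so that}\qquad X(Z)+Z=K(aw+Z)+Y .
\]

\begin{lemma}\label{lem:innov}
An innovation $Z$ is white of variance $s$ and uncorrelated with $w$ and $Y$. The element $X=X(Z)$ lies in $\A_<$, has weight $1$, and satisfies
\[
\norm X\le1-3t,\qquad[X,X](\one)=(1-s)\one,\qquad\varphi\circ[X,X]=(1-s)\varphi .
\]
\end{lemma}
\begin{proof}
Let $x,y\in\M$ have weights $\lambda,\lambda'\in G$. To see that $Z$ is white we must show
\[
\omega\bigl(\iota(y)Z^*\iota(x)Z\bigr)=s\,\varphi(x)\varphi(y).
\]
Both sides vanish unless $\lambda\lambda'=1$, and for $\lambda=\lambda'=1$ this is \eqref{eq:innov}. If $\lambda'=\lambda^{-1}\neq1$, the right side is zero and the left side equals
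\[
\omega\bigl(y\,\theta_{1/\lambda}(Z^*)\,x\,Z\bigr)=\omega\bigl(y\,Z^*x\,\theta_\lambda(Z)\bigr).
\]
By \eqref{eq:past} one of the two shifted elements lies in $\A_<$. So this expression vanishes because $P_<(Z)=0$. Similarly, for $b\in\B$ of weight $1$ we have $\omega(\iota(y)b^*\iota(x)Z)=\omega(yb^*x\,z_{\lambda\lambda'}Z)=0$. Hence $Z$ is uncorrelated with $w$ and $Y$.

An elementary kernel \eqref{eq:kernel} acts on $Z'\in\A_0$ by
\[
Z'\mapsto\sum\nolimits_{k,l}m_{kl}\,\iota(\beta_k^*)\,Z'\,\iota(\alpha_l)=\sum\nolimits_{k,l}m_{kl}\,\beta_k^*\,\theta_{\mu_k}(Z')\,\alpha_l ,
\]
and it preserves weights. Thus $K(w)\in\B$. Since $N$ is lowering, \eqref{eq:past} gives $N(Z)\in\A_<$. Next,
\[
\norm X\le(1-7t+2t^2)+3t+4t^2\le1-3t .
\]
Finally, Lemma~\ref{lem:moments} yields
\[
[X,X]=a^2F_K+R+sF_N=S-s\,(F_K-F_N),
\]
and its second part gives the last two identities.
\end{proof}

For $X\in\A$ of weight $1$ with $\norm X<1$ put
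\begin{gather*}
D:=(\one-X^*X)^{1/2},\qquad D_*:=(\one-XX^*)^{1/2},\\
\Phi(X):=D_*W(\one+X^*W)^{-1}D .
\end{gather*}

\begin{lemma}\label{lem:moebius}
\begin{enumerate}
\item The element $X+\Phi(X)$ is a unitary of weight $1$.
\item If $\norm X,\norm{X'}\le r<1$, then $\norm{\Phi(X)-\Phi(X')}\le3(1-r)^{-2}\norm{X-X'}$.
\item If $Z$ is an innovation, then so is $\Phi(X(Z))$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The matrix $\begin{psmallmatrix}X&D_*\\D&-X^*\end{psmallmatrix}$ is unitary. For a vector $\zeta$ put $\zeta':=(\one+X^*W)^{-1}D\zeta$. The matrix maps $(\zeta,W\zeta')$ to $((X+\Phi(X))\zeta,\zeta')$. So $X+\Phi(X)$ is an isometry. It lies in the centralizer, which is finite, and is therefore unitary.

2. By the power series of the square root, $D$ and $D_*$ have Lipschitz constant $r(1-r^2)^{-1/2}\le(1-r)^{-1}$ as functions of $X$. They are contractions. The inverse has norm at most $(1-r)^{-1}$ and Lipschitz constant $(1-r)^{-2}$.

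3. Let $X:=X(Z)\in\A_<$. Then $\Phi(X)\in\A_\le$ has weight $1$, and $\norm{\Phi(X)}\le2$ by part~1. We expand
\[
\Phi(X)=\sum\nolimits_{n\ge0}(-1)^nD_*W(X^*W)^nD .
\]
The automorphisms of $\A_\le$ that fix $\A_<$ and multiply $W$ by a phase preserve $\omega$. Therefore $P_<(\Phi(X))=0$. For the same reason, for $x\in\M$ and $b:=D_*xD_*$ only the diagonal terms of the double series survive:
\[
P_<\bigl(\Phi(X)^*x\,\Phi(X)\bigr)=\sum\nolimits_{n\ge0}D\;P_<\bigl((W^*X)^n\,W^*bW\,(X^*W)^n\bigr)\,D .
\]
Let $\mathcal W$ be the span of the reduced words in the free product of $\A_<$ and $\{W\}''$ that begin with a negative and end with a positive power of $W$. Then $P_<(\mathcal W)=0$. For $c,c'\in\A_<$ we have $W^*cW\in\omega(c)\one+\mathcal W$ and $W^*c\,\mathcal W\,c'W\subseteq\mathcal W$. By induction, the element inside $P_<$ lies in $\omega(b)\,\omega(XX^*)^n\one+\mathcal W$. Summing the geometric series we get
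\[
\omega\bigl(y\,\Phi(X)^*x\,\Phi(X)\bigr)=\frac{\omega(D_*xD_*)\;\omega(yD^2)}{1-\omega(XX^*)}\qquad(x,y\in\M).
\]
Now let $x$ and $y$ have weight $1$, so that they are fixed by $\iota$. Since $X$ is in the centralizer, Lemma~\ref{lem:innov} gives
\begin{gather*}
\omega(D_*xD_*)=\varphi(x)-\omega(X^*xX)=s\,\varphi(x),\\
\omega(yD^2)=s\,\varphi(y),\qquad1-\omega(XX^*)=s .
\end{gather*}
This proves \eqref{eq:innov} for $\Phi(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilation}]
By Lemmas~\ref{lem:innov} and~\ref{lem:moebius}, the map $Z\mapsto\Phi(X(Z))$ sends the set of innovations into itself. Its Lipschitz constant is at most $3\,(3t)^{-2}\cdot2t^2=\frac23$. Let $Z$ be its fixed point. Then
\[
u:=X(Z)+Z=K(aw+Z)+Y
\]
is a unitary of weight $1$. The element $aw+Z$ is white of variance $a^2+s=\kappa$ and uncorrelated with $Y$. By Lemma~\ref{lem:moments},
\[
[u,u]=\kappa F_K+R=S .
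\]
So $u$ is a tensor dilation of $S$.

It remains to estimate the defects. Put $d:=u-w$. We have $[w,u]=aF_{\Id,K}$, so the second part of Lemma~\ref{lem:moments} gives $[d,d](\one)=2(1-a)\one$ and $\varphi\circ[d,d]=2(1-a)\varphi$. Since $d$ has weight $1$, this means
\[
(\Id\otimes\psi)(d^*d)=(\Id\otimes\psi)(dd^*)=2(1-a)\one .
\]
Let $y\in\iota(\M)$. The flip moves $y$ into the image of the second factor of $\B$, which commutes with $\iota(\M)$. Hence $wyw^*\in\C$, and the vector $wyw^*\Omega$ is annihilated by $p_\Delta^\perp\otimes\one$. We write
\[
uyu^*-wyw^*=dyu^*+wyd^* .
\]
As $u$ and $d$ are in the centralizer,
\begin{align*}
\norm{dyu^*\Omega}^2&=\omega(y^*d^*d\,y)=2(1-a)\norm{y\Omega}^2,\\
\norm{wyd^*\Omega}^2&=\omega(y^*y\,d^*d)=2(1-a)\norm{y\Omega}^2 .
\end{align*}
It follows that $q(u)\le8(1-a)=56t$. The same computation with $u^*$ and $d^*$ in place of $u$ and $d$ bounds $q(u^*)$.
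\end{proof}

\section{Applications}
\label{sec:appl}

We close by comparing diagonal couplings with Doeblin's method and with spectral estimates. Let the \emph{separation time} $\tsep$ of $T$ be the least $n\ge1$ with $T^n\ge\frac34E$.

\subsection{Doubly Stochastic Chains}

If $\Hi$ is finite-dimensional and $\varphi$ is the normalized trace, then the $\varphi$-Markov operators are exactly the doubly stochastic channels, and every lowering kernel vanishes. We obtain a quantum version of the separation bound of \cite{AD} that is free of the dimension.

\begin{cor}
Doubly stochastic channels satisfying \eqref{eq:hyp} with $\varepsilon<\frac19$ obey
\[
T_1T_2T_3\ge(1-3\sqrt\varepsilon)^2E .
\]
Consequently, every doubly stochastic channel has $\tmix\le\tsep\le30\,\tmix$.
\end{cor}
\begin{proof}
The first claim is Theorem~\ref{thm:doeblin} with $N=0$. Taking $T_1=T_2=T_3=T^{10\tmix}$ and $\varepsilon=2^{-10}$ gives the upper bound. If $T^n=\frac34E+\frac14S$ with a channel $S$, then $T^n$ and its dual are within $\frac12$ of $E$.
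\end{proof}

\subsection{A Thermal Qubit}

For other states Doeblin's method is not complete. Let $\rho=\operatorname{diag}(1-p,p)$ with $0<p\le\frac12$, and let $x_0$ denote the diagonal part of $x\in M_2$. The damping channel
\[
T(x):=E(x)+\tfrac14\bigl(x_0-E(x)\bigr)+\tfrac12(x-x_0)
\]
is reversible, and $\norm{T^n-E}_\cb\le2\cdot4^{-n}+2^{-n}$. Hence $\tmix\le2$ for all $p$. On the other hand, the Choi matrix of $T^n-\frac34E$ has the principal submatrix
\[
\begin{pmatrix}\frac14(1-p)+4^{-n}p&2^{-n}\\2^{-n}&\frac14p+4^{-n}(1-p)\end{pmatrix}.
\]
Its upper left entry is at most $\frac14$, so positivity requires $4^n\ge12/p$. Thus $\tsep\to\infty$ as $p\to0$, while $\tau_\Delta$ stays bounded by Theorem~\ref{thm:main}. For small $p$ the dominant Kraus operator of $T^n$ is close to $e_{11}+2^{-n}e_{22}$, and its second term cannot be split off. This is the kind of term that the lowering kernel records.

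\subsection{The Asymptotic Rate}

In the example of \cite[Sec.~7.2]{KS} the coupling estimate stays far from the rate given by the second eigenvalue. With suitable dilations of the powers, at most the square root in the coupling inequality is lost.

\begin{cor}
Let $\Hi$ be finite-dimensional, let $T$ be $\varphi$-Markov, and suppose that $T-E$ has spectral radius $r<1$. Let $q_n$ be the infimum of the defects of all tensor dilations of $T^n$. Then
\[
r^2\le\liminf_{n\to\infty}q_n^{1/n}\le\limsup_{n\to\infty}q_n^{1/n}\le r .
\]
\end{cor}
\begin{proof}
Put $\varepsilon_n:=\norm{T^n-E}_\cb$, so that $\varepsilon_n^{1/n}\to r$. Proposition~\ref{prop:ineq} gives $\varepsilon_n\le4q_n^{1/2}$ and thereby the lower bound. The Choi matrix of $E$ is invertible, so there is a constant $c>0$ with $T^n\ge(1-c\varepsilon_n)E$ for all $n$. Let $n$ be so large that $\gamma:=10^4c\,\varepsilon_n<1$. If $\gamma=0$, then $q_n=0$ by Example~\ref{ex:flip}. Otherwise $T^n=(1-\gamma)E+\gamma S$ with a $\varphi$-Markov operator $S\ge(1-10^{-4})E$. By Theorem~\ref{thm:dilation}, with $N=0$ and $t=\frac1{50}$, the operator $S$ has a tensor dilation. Its direct sum with the flip, with weights $\gamma$ and $1-\gamma$, dilates $T^n$ and has defect at most $\gamma$.
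\end{proof}

\begin{rmk}
We have not optimized any of the constants. The environment of Section~\ref{sec:dilation} is infinite-dimensional even if $\Hi$ is not. Our results concern the mixing time in completely bounded norm, which by Proposition~\ref{prop:ineq} is what a diagonal coupling controls. We do not know how much larger than the mixing time in the ordinary norm it can be.
\end{rmk}

\end{document}
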